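\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dk}{\partial K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\eop}{\hfill\rule{6pt}{6pt}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the non-integrability\\ of open billiard flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\it Abstract.} We give a short proof of Stoyanov's theorem that the symplectic form pairs the unstable and stable directions tangent to the non-wandering set of an open billiard in $\R^n$ non-degenerately at some point. At a perpendicular reflection, the symplectic product of a Jacobi field $J$ with its time reversal is the sum of the two one-sided values of $\la J,J'\ra$, and for an unstable field both are positive. The argument also yields the non-degeneracy condition needed for Dolgopyat type estimates, with no smoothness assumption on the laminations.

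\section{Introduction}

For a contact Anosov flow, the joint non-integrability of the strong stable and unstable foliations comes from the non-degeneracy of the symplectic form. For a flow on a fractal set this is not enough, because the directions along which the set accumulates may span only a proper subspace of the unstable space (see \cite{St4}). One needs non-degeneracy on these particular directions. A condition of this kind enters Stoyanov's extension \cite{St2} of Dolgopyat's estimates \cite{D} to basic sets. The present note concerns its verification for open billiards.

Let $K_1,\dots,K_{k_0}$, $k_0\ge 3$, be pairwise disjoint compact strictly convex bodies with $C^2$ boundaries in $\R^n$, $n\ge2$. Write $K$ for their union and $\Omega$ for the closure of $\R^n\setminus K$. We impose the no-eclipse condition
\[
{\rm (H)}\qquad\qquad K_k\cap {\rm conv}(K_i\cup K_j)=\emptyset \quad\mbox{whenever $i,j,k$ are distinct.}
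\]
Denote by $\phi_t$ the billiard flow on the unit sphere bundle $S(\Omega)$, by $\Lambda$ its non-wandering set, and by $d\alpha$ the standard symplectic form on $\R^n\times\R^n$. The following is the main theorem of \cite{St3}. Vectors tangent to $\Lambda$ are defined in Sect.~2.

\bigskip

\noindent
{\sc Theorem 1.1.} (Stoyanov) {\it One can find $z_0\in\Lambda$ and $\mu>0$ with the following property: to every unit vector $b\in E^u(z_0)$ tangent to $\Lambda$ there corresponds a unit vector $a\in E^s(z_0)$ tangent to $\Lambda$ such that $|d\alpha(a,b)|\ge\mu$.}

\bigskip

The only earlier proof we know is that in Sects.~3 and 4 of \cite{St3}. It pairs $b$ with $d\Phi\cdot b$, where $\Phi$ carries a point through a perpendicular reflection and then reverses its velocity. This pairing is Stoyanov's idea, and we keep it. The bulk of his proof is the estimate of $d\alpha(b,d\Phi\cdot b)$. He differentiates $\Phi$ in Cartesian coordinates and expresses the result through the curvature operators of the obstacle and of the unstable front. He then obtains positivity from Sinai's formula, uniform bounds on the curvatures of fronts, and a choice of $z_0$ close to the obstacle.

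We replace all of this by one observation: the Jacobi field $J$ of $b$ and its time reversal take the same value at the reflection. If the reflection occurs at time $0$, this gives
\[
d\alpha(b,d\Phi\cdot b)=Q(0+)+Q(0-),\qquad Q=\la J,J'\ra .
\]
Here $Q$ is the well-known infinitesimal Lyapunov function of dispersing billiards. Its monotonicity and its positivity on unstable vectors are classical (see \cite{Si1}, \cite{LW}, \cite{CS}). We prove the case we need in Sect.~4, so that only the hyperbolicity of $\Lambda$ and the existence of local (un)stable manifolds are taken from the literature. No curvature estimates are used, and $z_0$ may be any point of an orbit with two reflections, other than the reflection points.

The spectral estimates in \cite{St3} rest on a variant (ND) of Theorem 1.1, recalled in Sect.~5. It is verified there by means of differentiable holonomy maps, assuming that $x\mapsto E^u(x)$ is $C^1$. This step can be shortened too, and the assumption can be dropped.

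\bigskip

\noindent
{\sc Proposition 1.2.} {\it Every open billiard flow as above satisfies {\rm (ND)} on $\Lambda$.}

\bigskip

Section 2 fixes the definitions. Theorem 1.1 is proved in Sects.~3 and 4, and Proposition 1.2 in Sect.~5.

\section{Preliminaries}

A point of $S(\Omega)$ is a pair $(q,v)$ with $q\in\Omega$ and $\|v\|=1$. Tangent vectors are pairs $(u,w)\in\R^n\times\R^n$ with the Euclidean norm, and
\[
d\alpha\big((u,w),(u',w')\big)=\la w,u'\ra-\la u,w'\ra .
\]
The outward unit normal to $K$ at $x\in\dk$ is $\nu(x)$. Distances between trajectories are measured, as usual, in the quotient of $S(\Omega)$ in which the incoming and outgoing states of each reflection are identified.

The set $\Lambda$ consists of the points whose full trajectories are bounded. If $z\in\Lambda$ and neither $z$ nor $\phi_t(z)$ lies over $\dk$, then $\phi_t$ is a $C^1$ diffeomorphism near $z$. The set $\Lambda$ is hyperbolic (\cite{Si1}, \cite{Si2}). For $z\in\Lambda$ not lying over $\dk$ and small $\epsilon>0$, the local unstable manifold $W^u_\epsilon(z)$ is the set of $y$ for which $\dist(\phi_t(y),\phi_t(z))$ is at most $\epsilon$ for $t\le0$ and tends to $0$ as $t\to-\infty$. It is a $C^1$ manifold with tangent space $E^u(z)$ at $z$, and
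\begin{equation}\label{decay}
\|d\phi_t\cdot b\|\to0\quad\mbox{as } t\to-\infty,\qquad b\in E^u(z)
\end{equation}
(see e.g.\ \cite{KH}). Reversing the direction of time gives $W^s_\epsilon(z)$ and $E^s(z)$.

A non-zero $b\in E^u(z)$ is {\it tangent to $\Lambda$} if
\begin{equation}\label{tangent}
b=\lim_{m\to\infty}\frac{z_m-z}{t_m}\qquad\mbox{for some } z_m\in\Lambda\cap W^u_\epsilon(z),\quad 0\ne t_m\to0 .
\end{equation}
This agrees with the definition by exponential maps in \cite{St3}, as these have derivative equal to the identity at the origin. Let $\hE^u(z)$ be the set of such vectors, and define $\hE^s(z)$ in the same way. Both sets are invariant under multiplication by non-zero scalars.

The {\it time reversal} $\iota(q,v)=(q,-v)$ preserves distances and satisfies $\phi_t\circ\iota=\iota\circ\phi_{-t}$. In particular $\iota(\Lambda)=\Lambda$.

\section{Non-integrability of open billiard flows}

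Let $[p,p']$ be the shortest segment from $K_1$ to $K_2$, with $p\in K_1$, and let $\ell$ be its length. It is perpendicular to both boundaries and by (H) it misses the other obstacles, so it carries a periodic orbit. Choose any $\lambda\in(0,\ell)$ and put
\[
z_0=(p+\lambda\,\nu(p),\,\nu(p))\in\Lambda,\qquad \Phi=\iota\circ\phi_{-2\lambda}.
\]
Then $\Phi$ preserves $\Lambda$, fixes $z_0$, and is a $C^1$ diffeomorphism near $z_0$. Since $\phi_t\circ\Phi=\iota\circ\phi_{-t-2\lambda}$, for $z\in\Lambda$ near $z_0$ and small $\epsilon$ we have
\begin{equation}\label{swap}
\Phi(W^u_\epsilon(z))\subset W^s_\epsilon(\Phi(z)),\qquad\mbox{hence}\qquad
d\Phi_z(\hE^u(z))\subset\hE^s(\Phi(z)).
\end{equation}
The second inclusion follows by applying $\Phi$ to the points $z_m$ in (\ref{tangent}).

Parametrize the periodic orbit by $t\mapsto\phi_{t-\lambda}(z_0)$. Its reflection times form the set $\ell\Z$, and it hits $p$ at $t=0$. The next lemma is the classical fact mentioned in Sect.~1.

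\bigskip

\noindent
{\sc Lemma 3.1.} {\it Let $0\neq b\in E^u(z_0)$. There is a continuous map $J:\R\to\R^n$, affine between consecutive reflection times, such that
\[
d\phi_{t-\lambda}\cdot b=(J(t),J'(t)),\qquad t\notin\ell\Z .
\]
The function $Q=\la J,J'\ra$ is positive and non-decreasing on $\R\setminus\ell\Z$.}

\bigskip

\noindent
{\it Proof of Theorem 1.1.} Let $0\ne b\in E^u(z_0)$. Take $J$ from Lemma 3.1 and set $y=J(0)$, $w_\pm=J'(0\pm)$. The lemma at $t=\lambda$ and at $t=-\lambda$ gives
\[
b=(y+\lambda w_+,\;w_+),\qquad d\Phi\cdot b=(y-\lambda w_-,\;-w_-).
\]
The terms containing $\lambda$ cancel in the symplectic product:
\begin{equation}\label{key}
\begin{split}
d\alpha(b,d\Phi\cdot b)&=\la w_+,\,y-\lambda w_-\ra+\la y+\lambda w_+,\,w_-\ra\\
&=\la y,w_+\ra+\la y,w_-\ra=Q(0+)+Q(0-)>0 .
\end{split}
\end{equation}
By compactness of the unit sphere of $E^u(z_0)$,
\begin{equation}\label{mu}
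\mu=\min_{b\in E^u(z_0),\ \|b\|=1}\ \frac{d\alpha(b,d\Phi\cdot b)}{\|d\Phi\cdot b\|}>0 .
\end{equation}
If the unit vector $b$ is tangent to $\Lambda$, then by (\ref{swap}) so is the unit vector $a=d\Phi\cdot b/\|d\Phi\cdot b\|\in E^s(z_0)$, and $|d\alpha(a,b)|\ge\mu$. \eop

\section{Proof of Lemma 3.1}

Take a $C^1$ curve $z(s)$ in $S(\Omega)$ with $z(0)=z_0$ and tangent vector $b$ at $s=0$, and fix $t_0\in\ell\Z$. By the implicit function theorem, for small $s$ the trajectory $t\mapsto\phi_{t-\lambda}(z(s))$ reflects at a time $\tau(s)$ near $t_0$ and a point $x(s)\in\dk$, with incoming and outgoing velocities $v_-(s)$ and $v_+(s)$, all of class $C^1$ in $s$. On the two adjacent flights its position is $x+(t-\tau)v_\pm$, and
\[
v_+=v_--2\la v_-,\nu\ra\,\nu,\qquad \nu=\nu(x(s)).
\]

Dots will denote $s$-derivatives at $s=0$. There $v_\pm=\pm\nu$. Since $x(s)$ stays on $\dk$ and $v_\pm,\nu$ are unit vectors, $\dot x$, $\dot v_\pm$ and $\dot\nu$ are all orthogonal to $\nu$. Differentiation therefore gives $\dot v_+=\dot v_-+2\dot\nu$ and
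\[
d\phi_{t-\lambda}\cdot b=\big(\dot x-\dot\tau\,v_\pm+(t-t_0)\,\dot v_\pm,\ \dot v_\pm\big),
\qquad 0<\pm(t-t_0)<\ell .
\]
Call the first entry $J(t)$. Its component in the direction of motion $v_\pm$ equals $-\dot\tau$ on both flights. As $t_0$ is arbitrary, this component is the same for all $t$, and by (\ref{decay}) it is zero. Thus $J(t)=\dot x+(t-t_0)\dot v_\pm$, which proves the first assertion.

During a flight $Q'=\|J'\|^2\ge0$. At $t_0$ the function $Q$ jumps by
\[
\la\dot x,\,\dot v_+-\dot v_-\ra=2\la\dot x,\dot\nu\ra\ge0,
\]
because the obstacles are convex. So $Q$ is non-decreasing. By (\ref{decay}) it tends to $0$ at $-\infty$, hence $Q\ge0$. If $Q(t)=0$ for some $t$, then $Q$, and with it $J'$, vanishes on $(-\infty,t)$. On that interval $J$ is then constant, and so zero by (\ref{decay}). This forces $b=0$, a contradiction. \eop

\section{Dolgopyat type estimates}

We state the non-degeneracy condition of \cite{St2} in its form for billiards, where tangent vectors at nearby points are compared as elements of $\R^{2n}$ (see \cite[Sect.~6, Remark 3]{St3}).

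\bigskip

\noindent
{\sc (ND)}: {\it For some $z_0\in\Lambda$ and $\delta_0,\mu_0>0$ the following holds. Given $0<\delta\le\delta_0$, a point $\hat z\in\Lambda\cap W^u_\delta(z_0)$ and a unit vector $b\in\hE^u(\hat z)$, one can find $\tilde z\in\Lambda\cap W^u_\delta(\hat z)$, $\tilde y\in\Lambda\cap W^s_\delta(\tilde z)$ and a unit vector $a\in\hE^s(\tilde y)$ with $|d\alpha(a,b)|\ge\mu_0$.}

\bigskip

In \cite[Proposition 6.2]{St3} the choice is $\tilde z=\hat z$, which makes it necessary to carry $a$ to the stable manifold of $\hat z$ by a holonomy map. Choosing $\tilde z=z_0$ avoids this.

\bigskip

\noindent
{\it Proof of Proposition 1.2.} Let $z_0$, $\Phi$ and $\mu$ be as in Sect.~3. The function
\[
(z,b)\longmapsto \frac{d\alpha(b,d\Phi_z\cdot b)}{\|d\Phi_z\cdot b\|}
\]
is continuous on the unit tangent bundle of the single $C^1$ manifold $W^u_\epsilon(z_0)$. By (\ref{mu}) it is at least $\mu$ on the compact fibre over $z_0$. Hence it is at least $\mu_0=\mu/2$ over $W^u_{\delta_0}(z_0)$ for some $\delta_0\in(0,\epsilon)$. Given $\delta$, $\hat z$ and $b$ as in (ND), the vector $b$ belongs to $E^u(\hat z)=T_{\hat z}W^u_\epsilon(z_0)$. Set
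\[
\tilde z=z_0,\qquad \tilde y=\Phi(\hat z),\qquad a=\frac{d\Phi_{\hat z}\cdot b}{\|d\Phi_{\hat z}\cdot b\|}.
\]
The definition of $W^u_\delta$ is symmetric in the two points, so $\tilde z\in W^u_\delta(\hat z)$. By (\ref{swap}), $\tilde y\in\Lambda\cap W^s_\delta(\tilde z)$ and $a\in\hE^s(\tilde y)$. Finally, $|d\alpha(a,b)|\ge\mu_0$ by the choice of $\delta_0$. \eop

\bigskip

In the general formulation of (ND), $a$ and $b$ are first moved to $\tilde z$ by parallel translation along the leaves. Here these leaves are the two fixed manifolds $W^s_\epsilon(z_0)$ and $W^u_\epsilon(z_0)$, so the translation changes the vectors by an amount that tends uniformly to $0$ with $\delta_0$. That formulation therefore holds as well, with $\mu_0=\mu/4$.

Stoyanov's spectral estimates for pinched open billiards \cite[Theorem 6.3]{St3}, which extend his result in the plane \cite{St1}, are obtained by checking (ND) and then applying the general theorem of \cite{St2} on Ruelle transfer operators. Proposition 1.2 can be used for the first of these steps, in place of Lemma 3.1 and Proposition 6.2 of \cite{St3}. We have not changed or reproved the second step, and the pinching hypothesis is still used in it.

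\end{document}
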